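\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{clm}{Claim}[section]
\newtheorem{fact}[clm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ques}[rmk]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{The Floer homology of random Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance of a Heegaard splitting detects hyperbolicity, but it is unknown whether large distance forces large Heegaard Floer homology. We show that it does so generically, even for homology spheres. If the gluing map is a random word of length $N$ in the Torelli group, then with probability tending to one the rank of $\HF$ is exponential in $N$. Hence it is exponential in the Heegaard distance, and its logarithm bounds the hyperbolic volume up to a constant factor. For a random word in the whole mapping class group, we prove that the rank exceeds the order of the first homology by a factor of at least $\exp(N^{1-\epsilon})$.
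\end{abstract}

\maketitle

{\bf Keywords}: Heegaard Splitting, Heegaard Distance, Heegaard Floer Homology, Random 3-Manifold, Torelli Group.

\section{Introduction}

A Heegaard splitting describes a closed orientable 3-manifold by a single mapping class, and one would like to read the manifold from that class. Haken \cite{Ha} found reducing spheres in this way, and Casson and Gordon \cite{CG} found incompressible surfaces. Hempel \cite{He} measured a splitting by the distance between its two disk sets in the curve complex. By his work and Geometrization, distance at least three implies hyperbolicity. Qiu and Zou \cite{QZ} decided hyperbolicity at distance two when the splitting is locally large.

Ozsv\'ath and Szab\'o \cite{OS1} extracted from the same data the Heegaard Floer homology $\HF(M)$. We take coefficients in $\F=\Z/2$ and write $\rk(M)=\dim\HF(M)$. Let $|H_1(M)|$ be the order of $H_1(M;\Z)$, or $0$ if this group is infinite. Then $\rk(M)\geq |H_1(M)|$, and a rational homology sphere with equality is called an L-space. For an integral homology sphere this inequality only says $\rk(M)\geq1$. It is conjectured that the only irreducible integral homology spheres of rank one are $S^3$ and the Poincar\'e sphere. The toroidal case was settled by Eftekhary \cite{Ef} and by Hanselman, Rasmussen and Watson \cite{HRW}. For the hyperbolic case it is natural to ask the following.

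\begin{ques}\label{q}
How large is the Floer homology of a homology sphere which admits a Heegaard splitting of large distance?
\end{ques}

We answer this question for random splittings, in the model of Dunfield and Thurston \cite{DT}. Fix a Heegaard splitting $V\cup_SW$ of genus $g\geq 2$. For $f$ in the mapping class group $\Mod(S)$, let $fW$ be the handlebody whose meridians are the images under $f$ of those of $W$, and put $M(f)=V\cup_S fW$. For a probability measure $\mu$ on $\Mod(S)$, let $w_N=s_1\cdots s_N$, where the $s_i$ are independent with law $\mu$. The Torelli group $\I(S)$ is the kernel of the action on $H_1(S)$. Regluing by its elements does not change the homology of the manifold.

Maher \cite{Ma} proved that the distance of a random splitting grows linearly in $N$, also when the walk is in $\I(S)$. The classical invariants say little about Floer homology in that case: the first homology is constant, and the Casson invariant is $O(N^2)$ by \cite{BFP}. Lipshitz, Ozsv\'ath and Thurston \cite{LOT} showed that the one-strand part of the bordered Floer bimodule of a mapping class records geometric intersection numbers. However, that is not the part which computes the Floer homology of a closed Heegaard splitting.

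Our main theorem is the following.

\begin{thm}\label{thm1}
Let $V\cup_SW$ be a genus $g\geq2$ Heegaard splitting of an integral homology sphere. There is a finite set $\mathcal T$ of Dehn twists along separating curves with the following property. Let $\mu$ be a finitely supported probability measure on $\I(S)$ whose support generates, as a semigroup, a group containing $\mathcal T$. Then there are $c,C>0$ such that for all $N\geq 2$,
\[
\PP\bigl(e^{cN}\leq \rk(M(w_N))\leq e^{CN}\bigr)\geq 1-\frac{C}{\log N}.
\]
\end{thm}

The theorem applies to every finite symmetric generating set of the Torelli group when $g\geq3$, and of the Johnson kernel when $g\geq4$. The Johnson kernel is the subgroup generated by separating twists. These groups are finitely generated by \cite{Jo} and \cite{CEP}.

\begin{cor}\label{cor1}
Let $V\cup_SW$ be the standard splitting of $S^3$. Let $\mu$ be finitely supported, with support generating the Torelli group or the Johnson kernel as a semigroup. Let $d_N$ be the distance of the splitting of $M(w_N)$. There are $c,C>0$ such that, with probability tending to one, $M(w_N)$ is a hyperbolic homology sphere and
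\[
e^{c\,d_N}\leq \rk(M(w_N))\leq e^{C\,d_N},\qquad \operatorname{vol}(M(w_N))\leq C\log\rk(M(w_N)).
\]
\end{cor}

For a walk on the whole mapping class group, the first homology is itself large. The quantity of interest is then the ratio $\rk(M)/|H_1(M)|$, which is the average rank per $\mathrm{Spin}^c$ structure. It equals $1$ for an L-space.

\begin{thm}\label{thm2}
Let $V\cup_SW$ be any Heegaard splitting of genus $g\geq2$. Let $\mu$ be a finitely supported probability measure whose support generates $\Mod(S)$ as a semigroup. Then for every $\epsilon>0$, with probability tending to one,
\[
\rk(M(w_N))\geq \exp(N^{1-\epsilon})\cdot\max\{1,|H_1(M(w_N))|\}.
\]
\end{thm}

Both proofs use the fact that a long random word contains high powers of any given Dehn twist. Changing such an exponent is a Dehn surgery. For all exponents but one, the rank of the surgered manifold is bounded below by the rank of a manifold in which the Heegaard surface has been cut open. In Theorem \ref{thm1} the cut manifold is sutured, and it has a double cover although the homology sphere has none. The homology of this cover is governed by the Prym representation \cite{Lo}, on which the Torelli group acts with exponential growth. In Theorem \ref{thm2} the cut manifold is a connected sum, and we cut repeatedly.

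Two ingredients come from other settings. Hedden and Mark \cite{HM} used a twisted surgery triangle to bound boundary twisting of open books by the rank of $\HF$; Lemma \ref{lem:triangle} follows their idea. Splitting a uniform part off a convolution power, as in Lemma \ref{lem:mark}, is a known device; see Gou\"ezel \cite{Go}.

The results are generic. We do not prove that every homology sphere with a splitting of large distance has large Floer homology, and we do not know whether $N^{1-\epsilon}$ in Theorem \ref{thm2} can be replaced by $cN$.

Section \ref{sec2} collects lemmas on surgery and random walks. Section \ref{sec3} constructs the curve along which we cut. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Some needed Lemmas}\label{sec2}

Let $L=K_1\cup\dots\cup K_k$ be a framed link in a closed oriented 3-manifold $Y$. For $n\in(\Z\cup\{\infty\})^k$, let $Y_n$ be the result of $1/n_i$ surgery on each $K_i$. Thus $n_i=0$ means no surgery, and $n_i=\infty$ means surgery along the framing.

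A curve $c\subset S$ carries the framing given by $S$. We choose the sign of the Dehn twist $T_c$ so that $V\cup_S T_c^nW$ is obtained from $V\cup_SW$ by $1/n$ surgery on $c$. Since $M(uf)\cong u^{-1}V\cup_SfW$, the manifold $M(uT_c^nv)$ is $1/n$ surgery on $c$ in $u^{-1}V\cup_SvW$. By placing curves on successive parallel copies of $S$, we see more generally that
\begin{equation}\label{eq:link}
M(f_0T_{c_1}^{n_1}f_1\cdots T_{c_k}^{n_k}f_k)=Y_n
\end{equation}
for a framed link in $Y=M(f_0f_1\cdots f_k)$ which does not depend on $n$.

We use the formulas $\rk(Y\#Y')=\rk(Y)\rk(Y')$ and $\rk(Y)\geq|H_1(Y)|$ from \cite{OS2}.

\begin{lem}\label{lem:genusone}
Let $K$ be a knot in an integral homology sphere $Y$ which bounds a genus one surface, and give $K$ the Seifert framing. Put $r=\dim\HFK(Y,K,1)$. Then $\rk(Y_n)+\rk(Y_m)\geq2r$ whenever $1\leq n<m$. In particular, $\rk(Y_n)\geq r$ for all $n\geq1$ with at most one exception.
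\end{lem}

\begin{proof}
Let $C=CFK^\infty(Y,K)$, with its two filtrations $i,j$ \cite{OS3}. Put
\[
\widehat A=C\{\max(i,j)=0\},\qquad \widehat B=C\{i=0\},
\]
and let $A,B$ be their homologies. Let $\mathsf v:A\to B$ be induced by the projection. We use the rational surgery formula of \cite{OS4}; see also \cite{HL} for general ambient manifolds. Since $\HFK(Y,K,s)=0$ for $|s|>1$, it takes the following truncated form. There is a second map $\mathsf h:A\to B$ such that, for every $n\geq1$, the group $\HF(Y_n)$ is the homology of the two-term complex
\[
\mathbb X_n:\quad A_0\oplus\dots\oplus A_{n-1}\longrightarrow B_1\oplus\dots\oplus B_{n-1}.
\]
Here $A_i$ and $B_i$ are copies of $A$ and $B$. The differential sends $A_i$ to $B_i$ by $\mathsf v$ and to $B_{i+1}$ by $\mathsf h$, whenever these targets are present.

The $A_i$ and $B_i$ with $n\leq i\leq m-1$ span a subcomplex $Z$ of $\mathbb X_m$ with quotient $\mathbb X_n$. Hence $\rk(Y_n)+\rk(Y_m)\geq\dim H_*(Z)$. The kernel of the differential of $Z$ contains the copy of $\ker\mathsf v$ in $A_{m-1}$. Its cokernel maps onto $B_n/\mathsf v(A_n)$. So
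\[
\dim H_*(Z)\geq\dim\ker\mathsf v+\dim\operatorname{coker}\mathsf v .
\]

The right side is the dimension of the homology of the cone of $\widehat A\to\widehat B$. To compute it, replace $C$ by a reduced model, in which every component of the differential lowers $i$ or $j$. The part of $C$ at position $(i,j)$ then has dimension $\dim\HFK(Y,K,j-i)$, so it vanishes for $j-i>1$. The projection factors as
\[
\widehat A\overset{a}{\longrightarrow}C\{i\leq0\}/C\{i<0,j<0\}\overset{b}{\longrightarrow}\widehat B,
\]
with $a$ injective and $b$ surjective. So the cone of $ba$ is quasi-isomorphic to the cone of the natural map $\ker b\to\operatorname{coker}a$. Now $\ker b=C\{i<0,j\geq0\}$ lies at the single position $(-1,0)$, and $\operatorname{coker}a=C\{i\leq0,j>0\}$ lies at $(0,1)$. Both have dimension $r$ and zero differential. The map between them is zero, because the position $(-1,0)$ belongs to $\widehat A$. Thus the homology of the cone has dimension $2r$.
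\end{proof}

The next two lemmas are needed only in Section \ref{sec5}.

\begin{lem}\label{lem:triangle}
For a framed knot in any closed oriented 3-manifold $Y$ and integers $n\neq m$,
\[
|\rk(Y_{n+1})-\rk(Y_n)|\leq\rk(Y_\infty)\leq\rk(Y_n)+\rk(Y_m).
\]
\end{lem}

\begin{proof}
The first inequality follows from the surgery exact triangle \cite{OS2}.

For the second, let $k=|m-n|$ and $\mathcal R=\F[t^{\pm1}]$. Let $C$ be the complex $\widehat{CF}(Y_\infty)$ with coefficients in $\mathcal R$, twisted by the homology class of the core of the surgery. It is finitely generated and free, and $C/(t-1)$ computes $\HF(Y_\infty)$. The twisted surgery triangle, proved for arbitrary framed knots in \cite{HM}, is an exact triangle whose terms are $\HF(Y_n)$, $\HF(Y_m)$ and $H_*(C/(t^k-1))$. So it suffices to prove
\[
\dim H_*(C/(t^k-1))\geq\dim H_*(C/(t-1)).
\]
Since $\mathcal R$ is a principal ideal domain, $C$ is a direct sum of copies of $\mathcal R$ and of complexes $\mathcal R\overset{p}{\to}\mathcal R$ with $p\neq0$. A summand of the first kind contributes $k$ to the left side and $1$ to the right. One of the second kind contributes $2\deg\gcd(p,t^k-1)$ to the left and $2\deg\gcd(p,t-1)$ to the right.
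\end{proof}

\begin{lem}\label{lem:resample}
Let $L\subset Y$ be a framed link with $k$ components. Fix $z\in\{-1,0,1,\infty\}^k$ and positive integers $A,d$. If $n$ is uniformly distributed in $\{d,2d,\dots,Ad\}^k$, then with probability at least $1-k/A$,
\[
\rk(Y_n)\geq(5Ad)^{-k}\rk(Y_z).
\]
\end{lem}

\begin{proof}
Suppose first that $k=1$. By Lemma \ref{lem:triangle}, all values of $n$ but at most one satisfy $\rk(Y_\infty)\leq2\rk(Y_n)$. For such $n$ and $z\in\{-1,0,1\}$, the same lemma gives
\[
\rk(Y_z)\leq\rk(Y_n)+(Ad+1)\rk(Y_\infty)\leq5Ad\,\rk(Y_n).
\]
In general, replace $z_1,\dots,z_k$ by $n_1,\dots,n_k$ one at a time. Given $n_1,\dots,n_{j-1}$, the $j$th replacement divides the rank by more than $5Ad$ with probability at most $1/A$.
\end{proof}

We turn to random walks.

\begin{lem}\label{lem:mark}
Let $\mu$ be finitely supported, with support generating a group $G$ as a semigroup. There is $d\geq1$ with the following property. Let $f_0,\dots,f_k,t_1,\dots,t_k\in G$ and $A\geq1$. Let $U$ be the law of $f_0t_1^{n_1}f_1\cdots t_k^{n_k}f_k$, where $n$ is uniform in $\{d,2d,\dots,Ad\}^k$. Then for some $\ell\geq 1$, some $\delta>0$ and some probability measure $\nu$,
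\[
\mu^{*\ell}=\delta U+(1-\delta)\nu .
\]
If $U$ is the law of a single power $t^n$, we may take $\ell=\ell_0A$ and $\delta=p^A$, where $\ell_0$ and $p\in(0,1)$ do not depend on $A$.
\end{lem}

\begin{proof}
Choose $d$ with $\mu^{*d}(1)>0$. If $\mu^{*a}(t)>0$, then $\mu^{*ad}$ gives both $1$ and $t^d$ mass at least some $p\in(0,1)$. So $\mu^{*adA}$ gives each of $t^d,\dots,t^{Ad}$ mass at least $p^A$. This proves the last statement. The general one follows by concatenating such words with fixed words for the $f_i$.
\end{proof}

Accordingly, a block of $\ell$ steps of the walk may be sampled by first tossing a coin. With probability $\delta$ the block is \emph{marked}, and its product is determined by a uniformly chosen $n$. Otherwise its product is drawn from $\nu$.

Let $\R^{2m}$ be symplectic. The exterior products of bases of Lagrangian subspaces span an irreducible representation of $\Sp(2m,\R)$ in $\bigwedge^m\R^{2m}$. We call it the \emph{Lagrangian representation} and fix a norm on it.

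\begin{lem}\label{lem:matrix}
Let $g_1,g_2,\dots$ be independent elements of $\Sp(2m,\R)$ with a common finitely supported law, whose support generates a Zariski dense semigroup. Let $e\neq0$ lie in the Lagrangian representation $E$. There is $\lambda>0$ such that for every $\epsilon>0$ there are $c,C>0$ with
\[
\PP\bigl(|\xi(g_k\cdots g_1e)|\leq \exp((\lambda-\epsilon)k)\bigr)\leq C\exp(-ck)
\]
for all $k$ and all linear forms $\xi$ on $E$ of norm one.
\end{lem}

\begin{proof}
The action on $E$ is strongly irreducible, and it is proximal by the theorem of Gol'dsheid and Margulis. Its top Lyapunov exponent $\lambda$ is positive by Furstenberg's theorem. The inequality is the large deviation estimate for matrix coefficients of strongly irreducible proximal walks. All three results can be found in \cite{BQ}, the last in Chapter 14.
\end{proof}

\section{A separating curve on the Heegaard surface}\label{sec3}

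In this section $V\cup_SW$ is an integral homology sphere. Let $L_V$ and $L_W$ be the kernels of the maps from $H_1(S)$ to $H_1(V)$ and $H_1(W)$. Then $H_1(S)=L_V\oplus L_W$, and we write $z=z_V+z_W$ accordingly. Choose bases $a_i$ of $L_V$ and $b_i$ of $L_W$ with $a_i\cdot b_j=\delta_{ij}$. Put
\[
x=a_1+b_1,\qquad y=b_1+a_2+b_2 .
\]
Since $x\cdot y=1$, these classes are represented by simple closed curves meeting once. Let $R$ be a regular neighborhood of their union, $K=\partial R$ and $R'=\overline{S-R}$. Then $H_1(R')$ is the orthogonal complement of $x$ and $y$.

For $f,v\in\I(S)$, the manifold $fV\cup_SvW$ is a homology sphere in which $K$ bounds the genus one surface $R$. The surface framing of $K$ is its Seifert framing. Put
\[
r(f,v)=\dim\HFK(fV\cup_SvW,K,1).
\]
Cutting along $R$ gives the balanced sutured manifold
\[
X=X(f,v)=fV\cup_{R'}vW .
\]
Let $R_-$ be the copy of $R$ in $\partial(fV)$.

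\begin{fact}\label{fact:product}
$H_1(X,R_-;\Z)=0$.
\end{fact}

\begin{proof}
Since $f$ and $v$ act trivially on homology, the kernels for $fV$ and $vW$ are still $L_V$ and $L_W$. The map $z\mapsto(z,-z)$ identifies $H_1(S)$ with $H_1(fV)\oplus H_1(vW)$. By Mayer--Vietoris, $H_1(X)\cong H_1(S)/H_1(R')$. A class $z\in H_1(R_-)$ maps to $(z,0)$, which corresponds to $z_W$. Intersection with $x$ and $y$ identifies $H_1(S)/H_1(R')$ with $\Z^2$. As $x_W=b_1$ and $y_W=b_1+b_2$, the map $H_1(R_-)\to H_1(X)$ has matrix
\[
\begin{pmatrix}x_W\cdot x&x_W\cdot y\\ y_W\cdot x&y_W\cdot y\end{pmatrix}
=\begin{pmatrix}-1&0\\-1&-1\end{pmatrix}.
\]
So it is an isomorphism.
\end{proof}

Define a character of $H_1(S)$ by $\theta(z)=(-1)^{z\cdot a_1}$. It is trivial on $L_V$, so it extends over $fV$. Similarly $(-1)^{z\cdot b_1}$ extends over $vW$. The product of these characters is $(-1)^{z\cdot x}$, which is trivial on $H_1(R')$. Hence they fit together to a character of $H_1(X)$, also denoted by $\theta$. Let $\Z_\theta$ be the corresponding local system, and put
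\[
P=H_1(S;\Z_\theta)/\text{torsion}.
\]
The space $P\otimes\R$ is the $(-1)$-eigenspace of the deck transformation $\sigma$ on the first homology of the double cover of $S$ defined by $\theta$. It is symplectic of dimension $2g-2$. A mapping class $f$ preserving $\theta$ acts on $P$ by a symplectic automorphism $\rho(f)$, well defined up to sign. This is the Prym representation. The sign will never matter.

\begin{fact}\label{fact:dense}
There is a finite set $\mathcal T$ of separating Dehn twists, containing $T_K$, whose images under $\rho$ generate a Zariski dense subgroup of $\Sp(P\otimes\R)$.
\end{fact}

\begin{proof}
Choose a one-holed torus containing a simple closed curve in the class $a_1$, and let $S'$ be its complement. Then $S'$ lifts to two disjoint copies in the double cover. The map $z\mapsto\tilde z-\sigma\tilde z$ is an isomorphism $H_1(S';\R)\to P\otimes\R$, equivariant for mapping classes supported in $S'$. So the stabilizer of $\theta$ has Zariski dense image.

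The character $\theta$ is nontrivial on $R$, since $\theta(x)=-1$. It is nontrivial on $R'$, since $a_1$ is not in the span of $x,y$ modulo $2$. So the preimages of $R$ and $R'$ are connected. The two lifts of $K$ are therefore nonseparating, and their classes satisfy $\sigma\tilde K=-\tilde K\neq0$. It follows that $T_K$ acts on $P\otimes\R$ by a nontrivial transvection.

The group generated by separating twists is normal in the stabilizer of $\theta$. The Zariski closure of its image is thus an infinite normal subgroup of $\Sp(P\otimes\R)$, hence the whole group. Each separating twist has a unipotent lift, so any finite set of them generates a group with connected Zariski closure. A finite set containing $T_K$ for which this closure has maximal dimension is as required.
\end{proof}

The map $H_1(S;\Z_\theta)\to H_1(V;\Z_\theta)$ is onto, and its target has rank $g-1$. Let $\Lambda\subset P$ be the image of its kernel. It has rank $g-1$, and it is Lagrangian by duality. For $fV$ the corresponding lattice is $\rho(f)\Lambda$. Let $e\in\bigwedge^{g-1}P$ be the exterior product of a basis of $\Lambda$.

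\begin{fact}\label{fact:det}
For each $v\in\I(S)$ there is a homomorphism $\xi_v:\bigwedge^{g-1}P\to\Z$ such that for every $f\in\I(S)$,
\[
r(f,v)\geq|\xi_v(\rho(f)e)|>0 .
\]
\end{fact}

\begin{proof}
By Juh\'asz \cite[Theorem 1.5]{Ju}, the knot Floer homology in the grading given by the genus of a Seifert surface is the sutured Floer homology of the complement of that surface. So $r(f,v)=\dim SFH(X)$.

Since $X$ is balanced, it is built from $R_-\times I$ by attaching equally many 1-handles and 2-handles. Let $D$ be the square boundary matrix of this handle decomposition over $\Z[H_1(X)]$. By Friedl, Juh\'asz and Rasmussen \cite{FJR}, the Euler characteristics of $SFH(X)$ in its $\mathrm{Spin}^c$ structures are, up to sign and translation, the coefficients of the torsion $\det D$. Evaluating at $\theta$ gives
\[
r(f,v)\geq|\theta(\det D)| .
\]
The value of $\det D$ at the trivial character is $\pm1$ by Fact \ref{fact:product}. So $\theta(\det D)$ is odd, and in particular nonzero. Therefore $H_1(X,R_-;\Z_\theta)$ is finite, and
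\begin{equation}\label{eq:order}
r(f,v)\geq|H_1(X,R_-;\Z_\theta)| .
\end{equation}

Let $X_0\subset X$ be the union of $vW$ and a collar of $\partial(fV)$ in $fV$. The pair $(X_0,R_-)$ and its local system do not depend on $f$. The manifold $X$ is obtained from $X_0$ by attaching $fV$ along the inner boundary $S$ of the collar, which uses only 2-handles and a 3-handle. By the exact sequence of $(X,X_0,R_-)$, the group $H_1(X,R_-;\Z_\theta)$ is the quotient of $H_1(X_0,R_-;\Z_\theta)$ by the image of
\[
\ker\bigl(H_1(S;\Z_\theta)\to H_1(fV;\Z_\theta)\bigr).
\]
Put $Q=H_1(X_0,R_-;\Z_\theta)/\text{torsion}$, and let $J:P\to Q$ be induced by inclusion. Then $H_1(X,R_-;\Z_\theta)$ maps onto $Q/J\rho(f)\Lambda$. This quotient is finite, so $Q$ has rank at most $g-1$. On the other hand, $H_3(X_0,R_-;\Z_\theta)=0$ and
\[
\chi(X_0,R_-)=\chi(X,R_-)-\chi(fV,S)=1-g .
\]
So $Q$ has rank exactly $g-1$. Identify $\bigwedge^{g-1}Q$ with $\Z$, and let $\xi_v=\bigwedge^{g-1}J$. Then $|\xi_v(\rho(f)e)|$ is the order of $Q/J\rho(f)\Lambda$, and the fact follows from \eqref{eq:order}.
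\end{proof}

Combining this with Lemma \ref{lem:genusone} gives an estimate in which nothing is random.

\begin{pro}\label{pro:main}
Let $u,v\in\I(S)$. For all $n\geq1$ with at most one exception,
\[
\rk(M(uT_K^nv))\geq|\xi_v(\rho(u)^{-1}e)| .
\]
\end{pro}

\begin{proof}
The manifold $M(uT_K^nv)$ is $1/n$ surgery on $K$ in $u^{-1}V\cup_SvW$. Apply Lemma \ref{lem:genusone}, and Fact \ref{fact:det} with $f=u^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Let $\mathcal T$ be as in Fact \ref{fact:dense}. It suffices to treat large $N$.

We start with the upper bound. Fix complete meridian systems $\alpha$ of $V$ and $\beta$ of $W$. Since $\mu$ has finite support, $\alpha$ and $w_N\beta$ can be drawn with at most $C_1^N$ intersection points, for some constant $C_1$. A pointed Heegaard diagram of a homology sphere is always admissible, and this one has at most $C_1^{gN}$ generators. So $\rk(M(w_N))\leq C_1^{gN}$.

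For the lower bound, apply Lemma \ref{lem:mark} to $t=T_K$, obtaining $d,\ell_0,p$. Put
\[
A=\Bigl\lfloor\frac{\log N}{4\log(1/p)}\Bigr\rfloor,\qquad m=\lfloor\sqrt N\rfloor,\qquad k=N-m\ell_0A .
\]
Then $k=N-o(N)$. Write
\[
w_N=w_kB_1\cdots B_m,
\]
where each $B_i$ is the product of a block of $\ell_0A$ steps. The blocks are marked independently, each with probability $p^A\geq N^{-1/4}$. So the probability that none is marked is at most $\exp(-mN^{-1/4})$.

Condition on the set of marked blocks, assumed nonempty, and let $B_j$ be the first of them. Condition also on all $B_i$ with $i\neq j$. Put
\[
u'=B_1\cdots B_{j-1},\qquad v=B_{j+1}\cdots B_m .
\]
Now $w_N=w_ku'T_K^nv$. The element $w_k$ has its original law, and $n$ is independent of it and uniform in $\{d,\dots,Ad\}$. Let $\xi=\xi_v\circ\rho(u')^{-1}$. By Proposition \ref{pro:main}, for every value of $w_k$,
\begin{equation}\label{eq:lower}
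\rk(M(w_N))\geq|\xi(\rho(w_k)^{-1}e)|
\end{equation}
with probability at least $1-1/A$.

Let $E\subset\bigwedge^{g-1}(P\otimes\R)$ be the Lagrangian representation. It contains $e$.

\begin{clm}\label{clm:norm}
The norm of $\xi|_E$ is at least a constant $c_1>0$ which does not depend on $u'$ or $v$.
\end{clm}

\begin{proof}
The subspace $E$ is rational, so we may fix a basis of it lying in $\bigwedge^{g-1}P$. The form $\xi$ takes integer values on this basis. These values are not all zero, since $\xi(e)\neq0$ by Fact \ref{fact:det}.
\end{proof}

Up to sign, $\rho(w_k)^{-1}=\rho(s_k)^{-1}\cdots\rho(s_1)^{-1}$. The inverses of the elements of the support of $\mu$ generate, as a semigroup, a group containing $\mathcal T$. By Fact \ref{fact:dense}, Lemma \ref{lem:matrix} applies to the matrices $\rho(s_i)^{-1}$, with any fixed choice of signs. Let $\lambda>0$ be the exponent it gives. The form $\xi$ is fixed by our conditioning. So by Claim \ref{clm:norm}, for every $\epsilon>0$,
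\[
|\xi(\rho(w_k)^{-1}e)|\geq c_1\exp((\lambda-\epsilon)k)
\]
outside an event of exponentially small probability, uniformly in $u'$ and $v$.

Together with \eqref{eq:lower}, this shows that for every $c<\lambda$,
\[
\PP\bigl(\rk(M(w_N))<e^{cN}\bigr)\leq\frac1A+\exp(-mN^{-1/4})+e^{-c'N}=O\Bigl(\frac1{\log N}\Bigr)
\]
for some $c'>0$ and all large $N$. This proves Theorem \ref{thm1}. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
By Maher's theorem \cite{Ma}, which applies to these normal subgroups, $d_N/N$ lies between two positive constants with probability tending to one. Then $M(w_N)$ is hyperbolic by \cite{He} and Geometrization, and the first two inequalities follow from Theorem \ref{thm1}.

Each element of the support of $\mu$ changes a fixed one-vertex triangulation of $S$ by boundedly many flips. Layering one tetrahedron for each flip triangulates $M(w_N)$ with $O(N)$ tetrahedra. So its volume is $O(N)$, and the last inequality follows.
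\end{proof}

\begin{rmk}
The proof gives any $c$ smaller than $\lambda$, the sum of the positive Lyapunov exponents of the walk in the Prym representation.
\end{rmk}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Let $\overline V$ be the handlebody on the other side of $S$ with the same meridians as $V$, and write $W=\iota\overline V$. In this section we put
\[
\rk(f)=\rk(V\cup_Sf\overline V).
\]
We must estimate $\rk(w_N\iota)$.

Let $\alpha_1,\dots,\alpha_g$ be a complete meridian system of $V$. Surgery along the surface framing on all the $\alpha_i$ compresses $S$ to a separating sphere. It turns $f^{-1}V\cup_Sf'\overline V$ into
\begin{equation}\label{eq:sum}
(V\cup_Sf\overline V)\,\#\,(V\cup_Sf'\overline V),
\end{equation}
which has rank $\rk(f)\rk(f')$.

We first replace $\rk$ by a quantity which always dominates the action on homology. Let $E'\subset\bigwedge^gH_1(S;\R)$ be the Lagrangian representation, and let $e'=[\alpha_1]\wedge\dots\wedge[\alpha_g]$. Write $\|f\|$ for the operator norm of $f$ on $E'$. We have $\|f\|\geq 1$, and
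\[
|H_1(V\cup_Sf\overline V)|=|e'\wedge fe'|\leq C_0\|f\|
\]
for a constant $C_0$. The wedge pairing on $E'$ is invariant and nonzero, hence nondegenerate. Choose a finite set $\mathcal F\subset\Mod(S)$, closed under inversion, such that the vectors $be'$ with $b\in\mathcal F$ span $E'$. Define
\[
H(f)=\max_{a,b\in\mathcal F}\rk(afb).
\]
Then $H(f)\geq\max_{a,b}|a^{-1}e'\wedge fbe'|\geq c_0\|f\|$ for a constant $c_0>0$. So the \emph{excess}
\[
\Delta(f)=\log\frac{H(f)}{c_0\|f\|}
\]
is nonnegative.

Write each element of $\mathcal F$ as a word in Dehn twists and their inverses, and concatenate the lists of curves used. This gives curves $c_1,\dots,c_s$ such that every element of $\mathcal F$ equals
\[
\omega(z)=T_{c_1}^{z_1}\cdots T_{c_s}^{z_s}
\]
for some $z\in\{-1,0,1\}^s$. Put $\tau(n)=T_{\alpha_1}^{n_1}\cdots T_{\alpha_g}^{n_g}$ and $k=2s+2g$.

Fix $0<\eta\leq1/4$, and choose $A\geq k/\eta$. Let $d$ be as in Lemma \ref{lem:mark}. For $n=(n^1,n^2,n^3,n^4)\in\{d,\dots,Ad\}^k$ and an element $\psi$ to be chosen, define
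\[
\Pi(n)=\omega(n^1)\,\tau(n^2)\,\psi\,\tau(n^3)\,\omega(n^4).
\]

\begin{clm}\label{clm:gain}
We can choose $\psi$ so that $\rk(\psi)\geq1$ and the following holds. For all $u,v\in\Mod(S)$ and uniformly random $n$, with probability at least $1-\eta$,
\[
\Delta(u\Pi(n)v)\geq\Delta(u)+\Delta(v)+1 .
\]
\end{clm}

\begin{proof}
Choose $a,b',a',b\in\mathcal F$ with $H(u)=\rk(aub')$ and $H(v)=\rk(a'vb)$. By \eqref{eq:link}, the manifolds with gluing maps $au\Pi(n)vb$ are surgeries on one link with $k$ components. Apply Lemma \ref{lem:resample} with the vector $z=(z^1,\infty,\infty,z^4)$, where $\omega(z^1)=b'$, $\omega(z^4)=a'$, and all $2g$ middle entries are $\infty$. By \eqref{eq:sum}, the surgery $z$ gives a connected sum of rank $H(u)\rk(\psi)H(v)$. So with probability at least $1-\eta$,
\[
H(u\Pi(n)v)\geq(5Ad)^{-k}H(u)\rk(\psi)H(v).
\]

Let $\iota_0$ satisfy $V\cup_S\iota_0\overline V=S^3$, and take $\psi\in\I(S)\iota_0$. All such $\psi$ have the same action on homology. So $\|\Pi(n)\|\leq C_A$, where $C_A$ does not depend on $\psi$. Since $\|u\Pi(n)v\|\leq C_A\|u\|\|v\|$, the last inequality gives
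\[
\Delta(u\Pi(n)v)\geq\Delta(u)+\Delta(v)+\log\frac{c_0\rk(\psi)}{(5Ad)^kC_A}.
\]
By Theorem \ref{thm1}, applied to the uniform measure on $\mathcal T\cup\mathcal T^{-1}$, the rank is unbounded on $\I(S)\iota_0$. Choose $\psi$ of positive rank for which the last term is at least $1$.
\end{proof}

Apply Lemma \ref{lem:mark} to the word $\Pi(n)$, obtaining $\ell$ and $\delta$. Divide the $N$ steps into blocks of length $\ell$, with fewer than $\ell$ steps left over. With probability tending to one, at least $\delta N/(2\ell)$ blocks are marked, and there are marked blocks among the first $(\log N)^2$ steps and among the last $(\log N)^2$ steps. Condition on such a set of marked blocks and on everything outside them. The exponents of the marked blocks remain independent and uniform. Singling out the first and last marked blocks, write
\[
w_N\iota=u'\,\Pi(n')\,w\,\Pi(n'')\,u''.
\]
Both $\log\|u'\|$ and $\log\|u''\|$ are $O((\log N)^2)$. Here and below, constants may depend on $\eta$.

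\begin{clm}\label{clm:tree}
With probability at least $1-22\eta$, we have $\Delta(w)\geq c_2N^{1+\log_2(1-\eta)}$, where $c_2>0$ does not depend on $N$.
\end{clm}

\begin{proof}
Let $D$ be maximal such that $w$ contains at least $2^D-1$ marked blocks. Then $2^D$ is at least a constant multiple of $N$. Select $2^D-1$ of these blocks, and condition on the others.

Split $w$ at the middle selected block, split each of the two remaining subwords at its middle selected block, and continue. This gives a complete binary tree of depth $D$. Each interior vertex $x$ carries a subword
\[
w_x=w_{x0}\,\Pi(n_x)\,w_{x1},
\]
where $x0$ and $x1$ are its children. Call $x$ \emph{good} if $\Delta(w_x)\geq\Delta(w_{x0})+\Delta(w_{x1})+1$. Since $\Delta\geq0$, the excess $\Delta(w)$ is at least the number of good vertices all of whose ancestors are good.

Reveal the exponents $n_x$ one at a time, starting with the deepest vertices. When we reach $x$, the words $w_{x0}$ and $w_{x1}$ are known and $n_x$ is still uniform. By Claim \ref{clm:gain}, $x$ is good with conditional probability at least $1-\eta$. So the set of good vertices stochastically dominates a set containing each interior vertex independently with probability $1-\eta$.

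For that independent set, let $Z_j$ be the number of vertices of depth $j$ all of whose ancestors belong to it. This is a branching process. Its offspring mean is $q=2(1-\eta)\geq3/2$, and its offspring variance is at most $4\eta$. Hence $Z_D/q^D$ has mean one and variance at most
\[
\frac{4\eta}{q(q-1)}\leq\frac{16\eta}{3}.
\]
By Chebyshev's inequality, $Z_D\geq q^D/2$ with probability at least $1-22\eta$. The vertices counted by $Z_D$ have $Z_D/2$ parents. So $\Delta(w)\geq q^D/4$ with at least this probability, which proves the claim.
\end{proof}

It remains to pass from $H(w)$ to $\rk(w_N\iota)$. Fix $w$, and choose $a,b\in\mathcal F$ with $H(w)=\rk(awb)$. The vectors $be'$ with $b\in\mathcal F$ span $E'$, and the pairing is nondegenerate. So there are $b',a''\in\mathcal F$ with $e'\wedge u'b'e'\neq0$ and $e'\wedge a''u''e'\neq0$. Then $\rk(u'b')\geq1$ and $\rk(a''u'')\geq1$.

Apply Lemma \ref{lem:resample} to the $2k$ exponents $(n',n'')$. As in Claim \ref{clm:gain}, we choose $z$ so that the surgered manifold is a connected sum of rank
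\[
\rk(u'b')\,\rk(\psi)\,\rk(awb)\,\rk(\psi)\,\rk(a''u'')\geq H(w).
\]
So with probability at least $1-2\eta$,
\[
\rk(M(w_N))\geq(5Ad)^{-2k}c_0\exp(\Delta(w))\,\|w\| .
\]
On the other hand,
\[
\max\{1,|H_1(M(w_N))|\}\leq\max\{1,C_0\}\,\|w_N\iota\|\leq\exp\bigl(O((\log N)^2)\bigr)\|w\| .
\]
By Claim \ref{clm:tree}, with probability at least $1-24\eta-o(1)$,
\[
\log\frac{\rk(M(w_N))}{\max\{1,|H_1(M(w_N))|\}}\geq c_2N^{1+\log_2(1-\eta)}-O((\log N)^2).
\]
If $\eta$ is small enough in terms of $\epsilon$, the right side exceeds $N^{1-\epsilon}$ for large $N$. Letting $\eta\to0$ proves Theorem \ref{thm2}. \qed

\begin{rmk}
The exceptional exponent in Proposition \ref{pro:main} does occur. Given $u$ and $n$, take $v=(uT_K^n)^{-1}$; then $M(uT_K^nv)$ is the original manifold. Proposition \ref{pro:main} would answer Question \ref{q} for many more splittings if one could locate this exponent in the curve complex, for instance by the projections of the two disk sets to the annulus around $K$.
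\end{rmk}

\end{document}
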